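\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Winding numbers and non-saddle sets]{Winding numbers and the complexity of non-saddle sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Barge bounds the complexity of the region of influence of an isolated non-saddle continuum $K$ by means of the restriction of \v Cech cohomology from the phase space to $K$. We give a short proof of it. The classes in degree one come from explicit maps to the circle, and a single winding number computation shows that they are independent. The Poincar\'e duals of the loops in that computation are the classes in codimension one. The same maps show that the fundamental group of the phase space has a free quotient whose rank is the complexity.
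\end{abstract}

\maketitle

\section{Introduction and preliminaries}

This note concerns the restrictions that the topology of a phase space $M$ places on a flow with an isolated non-saddle continuum $K$. Non-saddle sets go back to Bhatia \cite{Bh} and Ura \cite{Ura}, and they include attractors and repellers. Their local structure was described by Giraldo, Mor\'on, Ruiz del Portal and Sanjurjo \cite{GMRS}, and their region of influence $\I(K)$ by Barge and Sanjurjo \cite{BS}. Close to $K$, the complement of $K$ falls into finitely many pieces, each of them attracted or repelled. Homoclinic trajectories may join some of these pieces, and the \emph{complexity} $\cc$ of $\I(K)$ counts the connected components lost in this way.

For unstable attractors without external explosions in manifolds, S\'anchez-Gabites \cite[Theorem~18]{SG} showed that the homoclinic components of the basin give independent classes in the first cohomology of $M$. Barge \cite[Theorem~3.7]{Ba} proved the general result. If $M$ is a connected, locally compact ANR, then $\cc$ independent classes of degree $1$ vanish on $K$. If $M$ is a closed orientable $n$-manifold, then in addition $\cc$ classes of degree $n-1$ remain independent on $K$. The proof in \cite{Ba} starts from the shape equivalence between $K$ and an isolating block. It then treats the two assertions separately, using the exact sequences of four pairs, excision, three applications of Alexander duality and a count of ranks. We know of no other proof in this generality. The later work \cite{BSS} has an exact sequence for the case $\I(K)=M$.

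Our purpose is to obtain both assertions from one elementary construction. We write down maps $f_1,\ldots,f_\cc$ from $M$ to the circle and loops $\ell_1,\ldots,\ell_\cc$ in $M$ such that $f_j\circ\ell_l$ has degree $\delta_{jl}$. Each $f_j$ lifts to $\R$ in two ways: near $K$, and on $M\setminus K$. The first lift gives the assertion in degree $1$. The second shows that the Poincar\'e duals of the loops are independent on $K$, which is the assertion in degree $n-1$. Shape theory, Alexander duality, the ANR property of isolating blocks and the rank computations are no longer needed.

The devices themselves are classical. Building circle-valued maps from a cover by two sets is the method of Borsuk and Eilenberg in the theory of unicoherence and multicoherence (see \cite{Ei,St}). It makes the Mayer--Vietoris coboundary explicit, so our classes of degree $1$ are a concrete form of those found in \cite{Ba}. Fact (C) below is the basic step in the cup-length estimate for the Lusternik--Schnirelmann category, and it is applied to global non-saddle sets in \cite[Theorem~3.1]{BSS}. What we add is the observation that these devices suffice for the whole theorem.

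We now list the background that will be used.

\textbf{ANR's.} Throughout, $M$ is a connected, locally compact, metric ANR. Such a space is locally path connected, so the components of its open subsets are open and path connected.

\textbf{Algebraic topology.} Coefficients are taken in $G=\Z$ or $G=\Z_2$. \emph{Independent} means linearly independent over $G$; in particular, independent classes are non-torsion elements of the $G$-module in which they lie. We write $\theta\in H^1(\R/\Z;G)$ for the class whose value on a loop is its degree, read in $G$. \v Cech and singular cohomology are naturally isomorphic on open subsets of $M$, and we identify them there. We need three textbook facts.

\begin{enumerate}
\item[(T)] \emph{Tautness} \cite[Chapter~6]{Sp}. A class in $H^q(M;G)$ restricts to zero in the \v Cech cohomology of a compact set $K$ if and only if it restricts to zero on some open neighborhood of $K$.

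\item[(C)] \emph{Cup products} \cite[Section~3.2]{Ha}. If $M=W\cup V$ with $W,V$ open, $\beta|_W=0$ and $\alpha|_V=0$, then $\beta\smile\alpha=0$. Indeed, the product comes from $H^*(M,W\cup V;G)=0$.

\item[(P)] \emph{Poincar\'e duality} \cite[Theorem~3.30]{Ha}. If $M$ is a closed $G$-oriented $n$-manifold and $\ell$ is a loop in $M$, there is a class $\beta\in H^{n-1}(M;G)$, the \emph{dual} of $\ell$, such that $\langle\beta\smile\alpha,[M]\rangle=\langle\alpha,\ell\rangle$ for all $\alpha\in H^1(M;G)$.
\end{enumerate}

\textbf{Flows and isolated invariant sets.} The image of $x$ at time $t$ under a continuous flow on $M$ is written $xt$, and $\omega(x)$, $\omega^*(x)$ are its forward and backward limit sets. For a compact set $N$, let $N^+$ and $N^-$ consist of the points whose forward, respectively backward, semitrajectory stays in $N$. A compact invariant set $K$, always assumed non-empty and proper, is \emph{isolated} if $K=N^+\cap N^-$ for some compact neighborhood $N$ of $K$. Such an $N$ is an \emph{isolating neighborhood}.

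Section~\ref{sec:2} recalls the definition of the complexity. Section~\ref{sec:3} contains the proof of the theorem and some consequences of the construction.

\section{Non-saddle sets and the ends of their region of influence}\label{sec:2}

A compact invariant set $K$ is \emph{non-saddle} if, given any neighborhood of $K$, all points close enough to $K$ have at least one semitrajectory inside that neighborhood. Its \emph{region of influence} $\I(K)$ is the set of points $x$ for which $\omega(x)$ or $\omega^*(x)$ is a non-empty subset of $K$.

An isolated non-saddle set has isolating blocks of the form $N=N^+\cup N^-$ \cite{GMRS}, and the complexity is defined in terms of them. Fix any such block. We shall only use that it is an isolating neighborhood with $N=N^+\cup N^-$. We call the components of $N\setminus K$ the \emph{ends}; they represent bijectively the $K$-ends of \cite{Ba}. The following standard facts are all the dynamics that we need.

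\begin{lemma}\label{ends}
Every end meets every neighborhood of $K$ and lies in $\I(K)\setminus K$. There are finitely many ends, and every component of $\I(K)\setminus K$ contains at least one.
\end{lemma}

\begin{proof}
Let $x$ belong to an end $E$. Reversing time if necessary, assume $x\in N^+$. Then $x\notin N^-$, so there is $t\leq 0$ with $xt\in\partial N$ and $x[t,\infty)\subset N$. This semitrajectory is connected and misses $K$, so it lies in $E$. Its limit set is a non-empty invariant subset of $N$, hence of $K$. This proves the first sentence.

Take an open set $W\supset K$ with $\overline W\subset\mathring N$. Every end meets both $W$ and $\partial N$, so it meets $\partial W$. This compact set is covered by finitely many components of $\mathring N\setminus K$, each contained in one end, so the ends are finite in number. Finally, the trajectory of a point of $\I(K)\setminus K$ stays in one component of this set and enters $N$.
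\end{proof}

\begin{definition}[\cite{Ba}]
The \emph{complexity} of $\I(K)$ is $\cc=k-m$, where $k$ is the number of ends and $m$ is the number of components of $\I(K)\setminus K$.
\end{definition}

\section{Complexity and the cohomology of the phase space}\label{sec:3}

\begin{theorem}[Barge]\label{main}
Let $M$ be a connected, locally compact ANR carrying a flow, and let $K$ be an isolated non-saddle continuum whose region of influence has complexity $\cc$. Denote by $i:K\hookrightarrow M$ the inclusion.
\begin{enumerate}
\item[(i)] There are independent classes $\alpha_1,\ldots,\alpha_\cc\in\check H^1(M;G)$ with $i^*\alpha_j=0$ for all $j$.
\item[(ii)] If $M$ is a closed $G$-orientable $n$-manifold, there are independent classes $\beta_1,\ldots,\beta_\cc\in\check H^{n-1}(M;G)$ whose restrictions $\gamma_j=i^*\beta_j\in\check H^{n-1}(K;G)$ are also independent.
\end{enumerate}
\end{theorem}

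\begin{proof}
Let $U$ be the component of $\mathring N$ containing $K$, and let $V=M\setminus K$. These open sets cover $M$. Choose a continuous function $u:M\to[0,1]$ equal to $0$ on $K$ and to $1$ outside $U$. Mark one end in each component of $\I(K)\setminus K$, and let $E_1,\ldots,E_\cc$ be the unmarked ends.

\smallskip
\emph{The maps.} Let $\chi_j:M\to\{0,1\}$ be the indicator function of $E_j$. It is locally constant on $U\cap V$, since each component of $U\cap V$ is open and lies in a single end. Put
\[
g_j=u\chi_j,\qquad h_j=(u-1)\chi_j .
\]
Then $g_j$ is continuous on $U$, because $|g_j|\leq u$ and $u$ vanishes on $U\setminus V$. Likewise $h_j$ is continuous on $V$, because $|h_j|\leq 1-u$ and $1-u$ vanishes on $V\setminus U$. As $g_j-h_j=\chi_j$ is integer valued, $g_j$ and $h_j$ reduce modulo $1$ to the same map $f_j:M\to\R/\Z$, which is therefore continuous. Define $\alpha_j=f_j^*\theta$. Since $f_j$ lifts to $\R$ on $U$ and on $V$,
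\begin{equation}\label{vanish}
\alpha_j|_U=0\qquad\text{and}\qquad\alpha_j|_V=0 .
\end{equation}

\smallskip
\emph{The loops.} By Lemma~\ref{ends} we can pick $x_l\in U$ in the end $E_l$, and $y_l\in U$ in the marked end of the same component of $\I(K)\setminus K$. These two points lie in one component of $V$. Let $\ell_l$ be a loop that goes from $y_l$ to $x_l$ inside $U$ and returns inside $V$. Using the lift $g_j$ on the first leg and the lift $h_j$ on the second, we find
\begin{equation}\label{degree}
\begin{split}
\deg(f_j\circ\ell_l)&=g_j(x_l)-g_j(y_l)+h_j(y_l)-h_j(x_l)\\
&=\chi_j(x_l)-\chi_j(y_l)=\delta_{jl}.
\end{split}
\end{equation}

\smallskip
\emph{Proof of} (i). By \eqref{degree} we have $\langle\alpha_j,\ell_l\rangle=\delta_{jl}$, so the $\alpha_j$ are independent. They vanish on $K\subset U$ by \eqref{vanish}.

\smallskip
\emph{Proof of} (ii). Let $\beta_l$ be the dual of $\ell_l$, and suppose that $\beta=\sum_l b_l\beta_l$, with $b_l\in G$, satisfies $i^*\beta=0$. By (T), $\beta$ vanishes on an open set $W\supset K$. Since $M=W\cup V$ and $\alpha_j|_V=0$, fact (C) gives
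\[
0=\langle\beta\smile\alpha_j,[M]\rangle=\sum_l b_l\langle\alpha_j,\ell_l\rangle=b_j
\]
for every $j$. Thus the $\gamma_l$ are independent, and hence so are the $\beta_l$.
\end{proof}

The construction carries some information beyond the statement of the theorem. The second assertion below parallels the known bound for the number of cycles in a Reeb graph \cite{Ge,KMS}.

\begin{corollary}\label{free}
The classes in Theorem~\ref{main}\,{\rm(i)} can be chosen so that $\alpha_j\smile\alpha_l=0$ for all $j,l$. Moreover, $\pi_1(M)$ has a free quotient of rank $\cc$.
\end{corollary}

\begin{proof}
The products vanish by \eqref{vanish} and (C). The ends are disjoint and $f_j=0$ outside $E_j$. Hence $f=(f_1,\ldots,f_\cc):M\to(\R/\Z)^\cc$ takes values in the wedge $B$ of the coordinate circles. The image of $\pi_1(M)$ in the free group $\pi_1(B)$ is free, by the Nielsen--Schreier theorem. By \eqref{degree} it maps onto $\pi_1((\R/\Z)^\cc)=\Z^\cc$. Its rank is therefore at least $\cc$, so it maps onto a free group of rank $\cc$.
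\end{proof}

This gives at once the bounds for tori and orientable surfaces of \cite[Proposition~3.9 and Theorem~3.13(i)]{Ba}, in a somewhat more general form. For unstable attractors without external explosions, the bound for tori is due to S\'anchez-Gabites \cite[Example~24]{SG}.

\begin{corollary}
Let $M$ and $K$ be as in Theorem~\ref{main}.
\begin{enumerate}
\item[(i)] If $\pi_1(M)$ has no free quotient of rank $2$, for instance if $M$ is a torus of any dimension, then $\cc\leq 1$.
\item[(ii)] If $M$ is a closed surface of genus $g$, then $\cc\leq g$ in the orientable case and $\cc\leq g/2$ in the non-orientable case.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is immediate from Corollary~\ref{free}. For (ii), take $G=\Z_2$. The cup product is a non-degenerate form on $H^1(M;\Z_2)$, and it vanishes on the $\cc$-dimensional span of the $\alpha_j$. Hence $2\cc\leq\dim H^1(M;\Z_2)$. This dimension is $2g$ in the orientable case and $g$ in the non-orientable case.
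\end{proof}

\end{document}
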